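\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Av}{Av}

\title[Graphs of Brjuno-like functions]{Graphs of Brjuno-Like Functions: \\ Nonlinearity and Dimension Dichotomies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
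Let $F$ be an expanding map of the circle. The bounded solutions $\alpha$ of the \emph{twisted cohomological equation}
\[
v=\alpha\circ F-(DF)^\beta\,\alpha
\]
include the functions of Weierstrass and Takagi. For $F\in C^{1+\gamma}$, $v\in C^\gamma$ and $0<\beta<\gamma$, Marmi and Smania showed that either $\alpha\in C^\gamma$ or the graph of $\alpha$ has Hausdorff dimension larger than one. The expected value is $2-\beta$. For linear $F$ the dichotomy with this value is known when $v\in C^r$, $r>1$, by work of Ren and Shen and of Li, Pan, Tong and Xu.

We prove the dichotomy with the value $2-\beta$ for \emph{every} $v\in C^\gamma$, provided that $DF$ is absolutely continuous and $F$ is not smoothly conjugate to a linear map. Without the last condition we prove it for absolutely continuous $v\in C^\gamma$. This covers all Weierstrass-type functions with an integer base and a Lipschitz generator.

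None of these hypotheses can be dropped. For all $0<\beta<\gamma<1$ and $\eps>0$ we construct irregular solutions whose graphs have dimension less than $2-\beta/\gamma+\eps$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The twisted cohomological equation}

By an expanding map of $\mathbb S^1=\mathbb R/\mathbb Z$ we mean a continuously differentiable map $F$ with $DF>1$. If $v$ is continuous and $\beta\in(0,1)$, the equation
\begin{equation}\label{tce}
v=\alpha\circ F-(DF)^\beta\alpha
\end{equation}
has exactly one bounded solution, the continuous function
\[
\alpha=\alpha_{\beta,v}=-\sum_{n\ge0}\frac{v\circ F^n}{(DF^{n+1})^{\beta}}.
\]
Marmi and Smania \cite{MS} call it a \emph{Brjuno-like function}. Their main theorem \cite[Theorem A]{MS} concerns maps $F\in C^{1+\gamma}$ of degree two and $v\in C^\gamma$, with $0<\beta<\gamma<1$. In this range $\alpha$ is $\beta$-H\"older. Let $\Omega_\beta$ be the set of those $v$ for which $\alpha$ has no larger H\"older exponent. They prove that $\Omega_\beta$ is open and dense, that $\alpha\in C^\gamma$ when $v\notin\Omega_\beta$, and that
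\begin{equation}\label{old}
HD(\operatorname{graph}\alpha)>1\qquad\text{for } v\in\Omega_\beta .
\end{equation}
Here $HD$ is the Hausdorff dimension. Inequality \eqref{old} rests on a theorem of Przytycki and Urba\'nski \cite{PU}. See Todorov \cite{To} for an earlier regularity dichotomy.

For $v\in\Omega_\beta$ the box dimension of the graph is $2-\beta$ (compare Bedford \cite{Be}). The natural strengthening of \eqref{old} is therefore
\begin{equation}\label{goal}
HD(\operatorname{graph}\alpha)=2-\beta\qquad\text{for every } v\in\Omega_\beta .
\end{equation}
We show that \eqref{goal} is true for every $C^2$ map that is not smoothly conjugate to a linear one. For the remaining $C^2$ maps it is true if $v$ is Lipschitz. In general it is false.

\subsection{Weierstrass-type functions}

Taking $F(x)=dx \bmod 1$, $\lambda=d^{-\beta}$ and $v=-\phi/\lambda$, the solution of \eqref{tce} is
\begin{equation}\label{W}
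W(x)=\sum_{n\ge0}\lambda^n\phi(d^nx).
\end{equation}
Ledrappier \cite{Le} reduced the dimension of the graph of $W$ to the dimension of certain projections. For $\phi=\cos 2\pi x$ the value $2-\beta$ was obtained by Bara\'nski, B\'ar\'any and Romanowska \cite{BBR} for $\lambda$ close to one, and by Shen \cite{Sh} for all $\lambda\in(1/d,1)$. Ren and Shen \cite{RS} proved that, for real-analytic $\phi$, either $W$ is real-analytic or its graph has dimension $2-\beta$. Liu \cite{Liu} recently extended this to non-integer bases.

For integer bases the strongest result we know is due to Li, Pan, Tong and Xu \cite[Theorem F]{LPTX}: if $\phi\in C^r$ with $r>1$, then either $W\in C^r$ or the graph has dimension $2-\beta$. For Lipschitz $\phi$ the corresponding statement was known for the box and packing dimensions, by Hu and Lau \cite{HL}. In the opposite direction, Przytycki and Urba\'nski \cite{PU} found a drop of the Hausdorff dimension for the Rademacher function, which is discontinuous, when $1/\lambda$ is a Pisot number.

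\subsection{Nonlinear maps and rough data}

The graph of $\alpha$ is a repeller of the skew product
\[
(x,y)\mapsto\big(F(x),\,DF(x)^\beta y+v(x)\big).
\]
Li, Pan, Tong and Xu \cite[Theorem B]{LPTX} compute the dimension of $C^{1+\eps}$ surface repellers with a dominated splitting whose strong unstable direction depends on the past. This reaches nonlinear $F$ when $F\in C^{2+\eps}$, $v\in C^{1+\eps}$ and that dependence can be verified. In the setting of \cite{MS} the function $v$ may be nowhere differentiable, so there is no strong unstable direction. To our knowledge \eqref{old} was the best bound valid for all such $v$.

\section{Main results}

From now on $0<\beta<\gamma\le1$, the map $F$ is a $C^{1+\gamma}$ expanding map of degree $d\geq2$, the function $v\in C^\gamma(\mathbb S^1)$ is real-valued, and $\alpha=\alpha_{\beta,v}$. When $\gamma=1$, the classes $C^\gamma$ and $C^{1+\gamma}$ consist of the Lipschitz functions and of the maps with Lipschitz derivative. We write $|G|$ for Lebesgue measure and $\Gr(\alpha,G)=\{(x,\alpha(x))\colon x\in G\}$.

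We call $F$ \emph{linearizable} if a continuously differentiable diffeomorphism conjugates it to $x\mapsto dx\bmod1$. One orbit of period $n$ with multiplier different from $d^n$ rules this out.

\subsection{Dichotomy for the dimension of the graph}

\begin{mainthm}[Dichotomy of dimension for H\"older data]\label{A}
Suppose that $DF$ is absolutely continuous and that $F$ is not linearizable. Then for every $v\in C^\gamma(\mathbb S^1)$ exactly one of the following holds.
\begin{itemize}
\item[I.] $\alpha\in C^\gamma(\mathbb S^1)$.
\item[II.] For every Borel set $G\subset\mathbb S^1$ with $|G|>0$,
\[
HD(\Gr(\alpha,G))=2-\beta\qquad\text{and}\qquad HD(\alpha(G))=1 .
\]
\end{itemize}
\end{mainthm}

\begin{remark}
Theorem \ref{A} applies to every $C^2$ map that is not linearizable, and there is no transversality or non-integrability condition to check. For such maps of degree two, $\Omega_\beta$ is exactly the set of $v$ whose graph has dimension $2-\beta$. The genericity statements in \cite[Theorem A]{MS} thus become statements about this value.
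\end{remark}

\begin{mainthm}[Dichotomy of dimension for absolutely continuous data]\label{B}
Suppose that $DF$ and $v$ are absolutely continuous. Then exactly one of I and II holds, whether or not $F$ is linearizable.
\end{mainthm}

The case $\gamma=1$, with $F$ linear, reads as follows.

\begin{corollary}
Let $d\ge2$ be an integer, $1/d<\lambda<1$, and let $\phi$ be Lipschitz and $1$-periodic. Then either the function $W$ in \eqref{W} is Lipschitz, or its graph has Hausdorff dimension $2+\log\lambda/\log d$.
\end{corollary}

\subsection{Failure of the dichotomy}

\begin{mainthm}[Dimension drop for singular data]\label{C}
Let $0<\beta<\gamma<1$ and $\eps>0$. Each of the following classes contains a pair $(F,v)$ with $v\in\Omega_\beta$ and
\[
HD(\Gr(\alpha,\mathbb S^1))<2-\frac\beta\gamma+\eps .
\]
\begin{itemize}
\item[A.] $F(x)=2x\bmod1$, and $v\in C^\gamma$ has bounded variation.
\item[B.] $v\equiv1$, and $F\in C^{1+\gamma}$ has degree two, is not linearizable, and $DF$ has bounded variation.
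\end{itemize}
\end{mainthm}

\begin{remark}
Since $2-\beta/\gamma<2-\beta$, this disproves \eqref{goal}. It also shows that nonlinearity is needed in Theorem \ref{A}, and that absolute continuity cannot be weakened to bounded variation anywhere in Theorems \ref{A} and \ref{B}. Letting $\gamma$ decrease to $\beta$, we see that \eqref{old} is the best bound that depends only on $\beta$. We do not determine the infimum of the dimension for a fixed pair $\beta<\gamma<1$.
\end{remark}

\subsection{Strategy of the proof}

Magnifying $\alpha$ along a backward orbit $u$ produces a function $X_u$. As in Ledrappier \cite{Le}, the distribution of $X_u$ has almost surely a constant dimension $\delta$, and it suffices to prove that $\delta=1$.

Any two magnifications $X$ and $X'$ are related by
\[
X'=aX+b,\qquad a,b\in C^\gamma,
\]
and the coefficients are \emph{smoother} than $X$. We show that if $\delta<1$ then the \emph{pair} $(X,X')$ still has dimension $\delta$. Otherwise the distribution of $X'$ would look, at many scales, like a non-trivial convolution of that of $X$, and Hochman's inverse theorem \cite{Ho} would make its dimension larger.

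The idea of comparing two projections of equal dimension through Hochman's theorem comes from Wu \cite{Wu} and from Li, Pan, Tong and Xu \cite{LPTX}. They work with two directions at a small angle. Here $u$ and $u'$ are fixed, nothing is differentiated, and the gap between $\beta$ and $\gamma$ takes the place of the small angle.

In the linear case $a=1$. If $b=X'-X$ is absolutely continuous and not constant, then $b$ alone has too much entropy. In the nonlinear case we have no control on $b$, and we eliminate it: the values of $(X,X')$ at two nearby points determine the slope $a$. The function $a$ depends only on $F$, and again it has too much entropy.

The examples of Theorem \ref{C} are built from a devil's staircase with very small support, which ignores most of the binary digits of $x$.

\subsection{Blow-ups and the obstruction to full dimension}

Put a fixed point of $F$ at $0$, and let $h_0,\dots,h_{d-1}\colon[0,1]\to[0,1]$ be the inverse branches of $F$, from left to right. For a word $w=w_1\cdots w_n$ set $h_w=h_{w_1}\circ\dots\circ h_{w_n}$. The \emph{cylinder} of $w$ is $I_w=h_w([0,1))$. Define, on $[0,1]$,
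\[
\rho_w=\frac{Dh_w}{|I_w|},\qquad X_w=\frac{\alpha\circ h_w-\alpha(h_w(0))}{|I_w|^\beta}.
\]

A \emph{past} is a word $u$ that is finite (possibly empty) or infinite to the left. We write $u|n$ for its last $n$ symbols. Declaring two pasts close when they share a long suffix makes the set $\Sigma$ of pasts a compact metrizable space. Let $\Sigma_\infty$ be the set of infinite pasts.

By Lemma \ref{blow} below, $\rho_u$ and $X_u$ extend continuously to $u\in\Sigma$. Let $\mu_u=\rho_u\,dx$. Consider the Markov chain on $\Sigma_\infty$ that moves from $u$ to $ui$ with probability $\mu_u(I_i)$. These probabilities are continuous in $u$, so there is an ergodic stationary measure. We fix one and call it $Q$.

We say that a function on $[0,1]$ has \emph{singular distribution} if it pushes Lebesgue measure to a singular measure. The next theorem needs no hypothesis beyond $F\in C^{1+\gamma}$ and $v\in C^\gamma$.

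\begin{mainthm}[A dimension drop forces singular distributions]\label{D}
Suppose that $\alpha\notin C^\gamma$. There is $\delta\in(0,1]$ with the following properties.
\begin{itemize}
\item[A.] For $Q$-almost every $u$, the measure $(X_u)_*\mu_u$ has local dimension $\delta$ almost everywhere.
\item[B.] If $|G|>0$, then $HD(\Gr(\alpha,G))\ge1+(1-\beta)\delta$ and $HD(\alpha(G))\ge\delta$.
\item[C.] If $\delta<1$, then for $Q\times Q$-almost every $(u,u')$ the function $\rho_{u'}/\rho_u$ has singular distribution. If moreover $\rho_u=\rho_{u'}$, so does $X_{u'}-X_u$.
\end{itemize}
\end{mainthm}

Logarithms are in base $2$. The letter $C$ denotes constants that may change from line to line, and $s\asymp t$ means $C^{-1}t\le s\le Ct$. The facts on entropy that we use are collected in the Appendix.

\section{Blow-ups of the solution}

\begin{lemma}\label{blow}
The maps $w\mapsto\rho_w$ and $w\mapsto X_w$ extend continuously to $\Sigma$, for the uniform norm. We have $\int\rho_u\,dx=1$, $X_u(0)=0$ and
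\[
X_u=\rho_u^\beta\,(\alpha+\Gamma_u),
\]
where $\log\rho_u$ and $\Gamma_u$ are bounded in $C^\gamma([0,1])$ uniformly in $u$. For every finite word $w$,
\begin{equation}\label{scal}
(\rho_u\circ h_w)\,Dh_w=\mu_u(I_w)\,\rho_{uw},\qquad
X_u\circ h_w=X_u(h_w(0))+\mu_u(I_w)^\beta X_{uw}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\Delta_wf=f\circ h_w-f(h_w(0))$, so that $\|\Delta_wf\|_{C^\gamma}\le C\|f\|_{C^\gamma}(\sup Dh_w)^\gamma$. The functions $J_w=Dh_w/Dh_w(0)$ satisfy
\begin{equation}\label{recJ}
\log J_{iw}-\log J_w=\Delta_w(\log Dh_i).
\end{equation}
The right side is exponentially small in the length of $w$. Hence $\log J_{u|n}$ converges in $C^\gamma$, uniformly in $u\in\Sigma_\infty$. The same then holds for the logarithm of $\rho_{u|n}=J_{u|n}/\int J_{u|n}$. In particular $Dh_w\asymp|I_w|$.

By \eqref{tce}, $\alpha\circ h_i=q_i\alpha+p_i$, where $q_i=(Dh_i)^\beta$ and $p_i=-q_i\cdot v\circ h_i$ belong to $C^\gamma$. Therefore
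\[
\Delta_{iw}\alpha=(q_i\circ h_w)\,\Delta_w\alpha+\alpha(h_w(0))\,\Delta_wq_i+\Delta_wp_i .
\]
Set $\Gamma_w=\Delta_w\alpha/(Dh_w)^\beta-\alpha$. Then $X_w=\rho_w^\beta(\alpha+\Gamma_w)$ and $\Gamma_\emptyset=-\alpha(0)$. Dividing the last display by $(Dh_{iw})^\beta=(q_i\circ h_w)(Dh_w)^\beta$ gives
\begin{equation}\label{recG}
\Gamma_{iw}-\Gamma_w=\frac{\alpha(h_w(0))\,\Delta_wq_i+\Delta_wp_i}{(Dh_{iw})^\beta}.
\end{equation}
The $C^\gamma$ norm of this function is at most $C|I_w|^{\gamma-\beta}$, so $\Gamma_{u|n}$ also converges uniformly in $C^\gamma$.

For finite $u$, \eqref{scal} follows from $h_{uw}=h_u\circ h_w$ and $\mu_u(I_w)=|I_{uw}|/|I_u|$. It extends to $\Sigma$ by continuity.
\end{proof}

We record two consequences. First, the $X_u$ are uniformly bounded, so
\begin{equation}\label{osc}
\osc_{I_w}X_u\le C|I_w|^\beta .
\end{equation}
Since $X_\emptyset=\alpha-\alpha(0)$, the graph of $\alpha$ has upper box dimension at most $2-\beta$. Second, if some $X_u$ is constant, then $\alpha=-\Gamma_u\in C^\gamma$. So \emph{if $\alpha\notin C^\gamma$, no $X_u$ is constant}.

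Let $x_1x_2\cdots$ be the itinerary of $x\in[0,1)$, and define
\[
T(u,x)=(ux_1,F(x)),\qquad d\hat\mu(u,x)=d\mu_u(x)\,dQ(u).
\]
By \eqref{scal}, if $x$ has law $\mu_u$ then $u,ux_1,ux_1x_2,\dots$ is our Markov chain started at $u$. Thus $\hat\mu$ is $T$-invariant and ergodic. For $w$ of length $n$,
\begin{equation}\label{Qw}
Q\{u\colon u|n=w\}=\int\mu_u(I_w)\,dQ(u)\asymp|I_w|,
\end{equation}
so $Q$ has full support in $\Sigma_\infty$. The orbits of $(u,x)$ and $(u',x)$ are asymptotic. Hence, for Lebesgue almost every $x$ and \emph{every} $u\in\Sigma$, the orbit of $(u,x)$ is equidistributed for $\hat\mu$.

\begin{lemma}\label{ac}
If $DF$ is absolutely continuous, then so is $\rho_u$, for $Q$-almost every $u$. If $v$ is absolutely continuous as well, the same is true of $\Gamma_u$.
\end{lemma}

\begin{proof}
The absolutely continuous functions form a Banach algebra with the norm $\|f\|_\infty+\int|Df|\,dx$. Let $\omega$ be the sum of the variation measures of the functions $\log Dh_i$ and $q_i$, and in the second case also of the $p_i$. By \eqref{Qw},
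\[
\int\sum_n|I_{u|n}|^{-\beta}\omega(I_{u|n})\,dQ(u)\le C\,\omega([0,1])\sum_n(\min DF)^{-(1-\beta)n}<\infty .
\]
Fix $u$ for which the series on the left converges. By \eqref{recJ}, $\log J_{u|n}$ converges in the algebra, which proves the first claim. It follows that $(Dh_{u|n})^{-\beta}$ has norm at most $C(u)|I_{u|n}|^{-\beta}$. In the second case, \eqref{recG} with $w=u|n$ then has norm at most $C(u)|I_{u|n}|^{-\beta}\omega(I_{u|n})$, which is summable.
\end{proof}

\begin{lemma}\label{nonint}
Suppose that $\rho_u$ is the same for all $u\in\Sigma_\infty$. Then $F$ is linearizable. If in addition $X_u$ is the same for all $u\in\Sigma_\infty$, then $\alpha\in C^\gamma$.
\end{lemma}

\begin{proof}
Call the common density $\rho$. By \eqref{scal}, $(\rho\circ h_i)Dh_i=c_i\rho$ with $c_i=\int_{I_i}\rho\,dx$. Evaluating at the fixed points of $h_0$ and $h_{d-1}$ gives $c_0=c_{d-1}=1/DF(0)$. Evaluating at the common endpoint of $I_i$ and $I_{i+1}$ gives $c_i\rho(1)=c_{i+1}\rho(0)$. So $(c_i)$ is a geometric progression whose first and last terms agree. Hence $c_i=1/d$ and $\rho(0)=\rho(1)$, and $x\mapsto\int_0^x\rho$ linearizes $F$.

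If $X_u=X$ for all $u\in\Sigma_\infty$, then $X\circ h_i=X(h_i(0))+d^{-\beta}X$. The increment of $X$ over each $I_i$ is $d^{-\beta}X(1)$, so $X(1)=d^{1-\beta}X(1)$. Thus $X(1)=0$, and $X(h_i(0))=0$ for all $i$. Then $\|X\|_\infty=d^{-\beta}\|X\|_\infty$, so $X$ is constant.
\end{proof}

\section{Dimension of the distributions: Theorems \ref{D}.A and \ref{D}.B}

In this section and the next we assume $\alpha\notin C^\gamma$. Define
\[
\Theta(u,x,r)=\mu_u\{x'\colon|X_u(x')-X_u(x)|\le r\}.
\]

\subsection{Exact dimension}

The following is the usual Ledrappier--Young argument; compare \cite{Le} and Feng and Hu \cite{FH}.

\begin{proof}[Proof of Theorem \ref{D}.A]
Let $\pi_n(u,x)=\mu_u(I_{x_1\cdots x_n})=\prod_{k<n}\pi_1(T^k(u,x))$ and
\[
f_r(u,x)=-\log\frac{\mu_u\{x'\in I_{x_1}\colon|X_u(x')-X_u(x)|\le r\}}{\Theta(u,x,r)}\ \ge0 .
\]
By the differentiation theorem for measures, as $r\to0$ these functions converge almost everywhere to $f=-\log\mu_u(I_{x_1}\mid X_u)$. The Besicovitch covering theorem gives $\mu_u\{\sup_rf_r>s\}\le C2^{-s}$, so $\sup_rf_r\in L^1(\hat\mu)$.

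By \eqref{scal}, the numerator above equals $\pi_1\,\Theta(T(u,x),r\pi_1^{-\beta})$. Take $R=2\sup_u\|X_u\|_\infty$, so that $\Theta(\cdot,\cdot,R)=1$, and put $g_n=f_{R\pi_n^\beta}$. Iterating $n$ times, we get
\[
-\log\Theta(u,x,R\pi_n^\beta)=-\log\pi_n-\sum_{k<n}g_{n-k}(T^k(u,x)).
\]
Maker's ergodic theorem \cite{Ma} says that if $g_n\to f$ almost everywhere and $\sup_n|g_n|$ is integrable, then $\frac1n\sum_{k<n}g_{n-k}\circ T^k\to\int f\,d\hat\mu$ almost everywhere. Let $\chi=-\int\log\pi_1\,d\hat\mu>0$. The ratios $\pi_{n+1}/\pi_n$ are bounded below, so for $\hat\mu$-almost every $(u,x)$
\begin{equation}\label{exact}
\lim_{r\to0}\frac{\log\Theta(u,x,r)}{\log r}=\delta:=\frac{\chi-\int f\,d\hat\mu}{\beta\chi}.
\end{equation}
As the dimension of a measure on the line, $\delta$ is at most $1$.

The numerator $\chi-\int f\,d\hat\mu$ is the $Q$-average of the mutual information of $x_1$ and $X_u$ under $\mu_u$. Suppose that it vanishes. Then, for almost every $u$, the law of $X_u$ conditioned on $I_i$ is the law of $X_u$. Comparing supports, $\osc X_u=\mu_u(I_i)^\beta\osc X_{ui}$ for each $i$. By stationarity,
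\[
\int\osc X_u\,dQ\le(\sup\pi_1)^\beta\int\osc X_u\,dQ ,
\]
so almost every $X_u$ is constant. This is impossible, and hence $\delta>0$.
\end{proof}

We call $u\in\Sigma_\infty$ \emph{typical} if \eqref{exact} holds for almost every $x$.

\subsection{Good scales}

For $j\ge0$, let $\cP_j$ be the partition of $[0,1)$ into the maximal cylinders with $|I_w|^\beta\le2^{-j}$. Let $\xi_j(x)$ be the cell that contains $x$. The cells have length $\asymp2^{-j/\beta}$. On each of them, a $C^\gamma$ function oscillates by $O(2^{-j\gamma/\beta})$. By \eqref{osc} there is $C_0\geq 1$ such that every $X_u$ oscillates by at most $(C_0-1)2^{-j}$ on each cell.

Fix $u\in\Sigma$ and write $X=X_u$. We say that $j$ is \emph{$(\eps,l)$-good} for $x$ if
\[
\big|\{x'\in\xi_j(x)\colon|X(x')-X(x)|\le C_02^{-j-l}\}\big|\le2^{-(\delta-\eps)l}\,|\xi_j(x)| .
\]
Otherwise $j$ is \emph{bad}.

\begin{lemma}\label{good}
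Let $\eps>0$ and let $l$ be large enough. For almost every $x$, the set of bad $j$ has upper density less than $\eps$.
\end{lemma}

\begin{proof}
Let $n_j$ be the length of the word of $\xi_j(x)$. By \eqref{scal} there is $C_1$ such that $j$ is good whenever $T^{n_j}(u,x)$ belongs to
\[
U_l=\{(u',x')\colon C_1\Theta(u',x',C_12^{-l})<2^{-(\delta-\eps)l}\}.
\]
By Fatou's lemma, $\Theta(\cdot,\cdot,r)$ is upper semicontinuous, so $U_l$ is open in $\Sigma\times[0,1]$. By \eqref{exact}, $\hat\mu(U_l)\to1$. By equidistribution, the times $n$ with $T^n(u,x)\notin U_l$ have upper density at most $1-\hat\mu(U_l)$. Finally, $n_j\le Cj$, and the map $j\mapsto n_j$ is at most $C$-to-one. So the bad $j$ have upper density at most $C^2(1-\hat\mu(U_l))$.
\end{proof}

The next lemma is a pointwise form of the local entropy averages of Hochman and Shmerkin \cite{HS}. The counting in its proof follows Liu \cite[Lemma 3.5]{Liu}.

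\begin{lemma}\label{mass}
For every $\eps>0$ there is a set $E\subset[0,1)$ with $|E|>1-\eps$ such that the following holds for all large $N$. If $0\le k\le N$, $I\in\cP_k$ and $D$ is an interval of length $2^{-N}$, then
\[
|E\cap I\cap X^{-1}(D)|\le2^{-\delta(N-k)+\eps N}|I| .
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{good} with $\eps/3$, and fix $l$. There is a set $E$ with $|E|>1-\eps$ such that, for all large $N$, each $x\in E$ has at most $\eps N/3$ bad scales $j\le N$.

Let $A=I\cap X^{-1}(D)$, and let $A_j$ be the union of the cells of $\cP_j$ that meet $A$. For $k\le j\le N-l$ and $x\in A_j$, put
\[
p_j(x)=\frac{|A_{j+l}\cap\xi_j(x)|}{|\xi_j(x)|}\in(0,1].
\]
If $x\in A$ and $x'\in A_{j+l}$, then $|X(x')-X(x)|\le C_02^{-j-l}$. So $p_j(x)\le2^{-(\delta-\eps/3)l}$ when $x\in A$ and $j$ is good for $x$.

If a function $g$ is constant on the cells of $\cP_j$, then $\int_{A_{j+l}}g\,p_j^{-1}\,dx=\int_{A_j}g\,dx$. Using this repeatedly, we get $\int_A\prod p_j^{-1}\,dx\le|I|$ when the product runs over the $j\in[k,N-l]$ in one residue class modulo $l$. H\"older's inequality then gives
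\[
\int_A\ \prod_{j=k}^{N-l}p_j^{-1/l}\,dx\le|I| .
\]
On $A\cap E$ the integrand is at least $2^{\delta(N-k)-l-2\eps N/3}$. The lemma follows once $N\ge3l/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}.B]
Use Lemma \ref{mass} with the empty past and $\eps<|G|$, so that $|E\cap G|>0$. For $k=\lceil\beta N\rceil$ the cells of $\cP_k$ have length $\asymp2^{-N}$. Hence the lift to the graph of Lebesgue measure on $E\cap G$ gives mass at most $C2^{-(1+(1-\beta)\delta-\eps)N}$ to every square of side $2^{-N}$. Taking $k=0$, its projection to the vertical axis gives mass at most $2^{-(\delta-\eps)N}$ to every interval of length $2^{-N}$. Apply the mass distribution principle and let $\eps\to0$.
\end{proof}

\subsection{Entropy estimates}

Let $\PP$ be a probability measure on $[0,1)$ with bounded density. We regard functions of $x$ as random variables under $\PP$, and write $[Y]_j=2^{-j}\lfloor2^jY\rfloor$. Define
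\[
\iota_{j,l}(x)=-\frac1l\log\frac{\PP\{[X]_{j+l}=[X(x)]_{j+l}\}}{\PP\{[X]_j=[X(x)]_j\}}\ \ge 0.
\]

\begin{lemma}\label{ent}
Let $u$ be typical and $X=X_u$. Then:
\begin{itemize}
\item[I.] $H([X]_N\mid\xi_k)\ge\delta(N-k)-o(N)$, uniformly in $0\le k\le N$.
\item[II.] $H([X]_N)=\delta N+o(N)$.
\item[III.] $\displaystyle\lim_{l\to\infty}\limsup_{N\to\infty}\frac1N\sum_{j\le N}\EE\,|\iota_{j,l}-\delta|=0$.
\end{itemize}
\end{lemma}

\begin{proof}
I. Take $E$ from Lemma \ref{mass}, so that $\PP(E)\ge1-C\eps$. Under $\PP(\cdot\mid E)$, each value of $([X]_N,\xi_k)$ has probability at most $C2^{-k/\beta-\delta(N-k)+\eps N}$. By concavity of entropy,
\[
H([X]_N,\xi_k)\ge k/\beta+\delta(N-k)-C\eps N-C.
\]
Now subtract $H(\xi_k)\le k/\beta+C$.

II. The lower bound is I with $k=0$. The set of $x$ with $\Theta(u,x,2^{-N})\ge2^{-(\delta+\eps)N}$ has probability tending to one, and on it $[X]_N$ takes at most $C2^{(\delta+\eps)N}$ values. In all, $[X]_N$ takes $O(2^N)$ values. This gives the upper bound.

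III. Fix $\eps$ and a large $l$, and let $I\in\cP_j$. The set $X(I)$ meets $O(1)$ dyadic intervals of length $2^{-j}$. Each of them contains at most $2^{(\delta-2\eps)l}$ dyadic intervals $D$ of length $2^{-j-l}$ such that $\iota_{j,l}<\delta-2\eps$ on $X^{-1}(D)$. If $j$ is good for some point of $I\cap X^{-1}(D)$, this set has measure at most $2^{-(\delta-\eps)l}|I|$. Summing over $D$ and $I$,
\[
\PP\{j\text{ is good and }\iota_{j,l}<\delta-2\eps\}\le C2^{-\eps l}.
\]
By Lemma \ref{good} and Fatou's lemma,
\[
\limsup_N\frac1N\sum_{j\le N}\EE\,(\delta-\iota_{j,l})_+\le3\eps+C2^{-\eps l}.
\]
On the other hand $l\,\EE\,\iota_{j,l}=H([X]_{j+l})-H([X]_j)$, so II gives $\frac1N\sum_{j\le N}\EE\,\iota_{j,l}\to\delta$. Since $|t|=t+2(-t)_+$, the claim follows.
\end{proof}

\section{Entropy rigidity: Proof of Theorem \ref{D}.C}

In this section $\delta<1$, the pasts $u$ and $u'$ are typical, and $\PP$ has bounded density. Put $X=X_u$ and $X'=X_{u'}$. By Lemma \ref{blow},
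\[
X'=aX+b,\qquad a=(\rho_{u'}/\rho_u)^\beta,\qquad b=\rho_{u'}^\beta(\Gamma_{u'}-\Gamma_u).
\]
Both $a$ and $b$ belong to $C^\gamma$, and $a\asymp1$. Let $a_k$ and $b_k$ be their values at the left endpoint of $\xi_k$. Then
\begin{equation}\label{freeze}
X'=a_kX+b_k+O(2^{-k\gamma/\beta}).
\end{equation}

\subsection{One blow-up almost determines the other}

\begin{proposition}\label{rigid}
We have $H([X]_N,[X']_N)=\delta N+o(N)$. Equivalently, $H([X']_N\mid[X]_N)=o(N)$.
\end{proposition}

\begin{proof}
By Lemma \ref{ent}.II, only the upper bound needs proof. We choose parameters in the following order. Fix $\kappa\in(1,\gamma/\beta)$ and $0<\eps<(1-\delta)/4$. Take $l$ so large that the upper limit in Lemma \ref{ent}.III is less than $\eps(1-\delta)(1-1/\kappa)/4$. Let $\eta$ be given by Lemma \ref{inverse}, and take $m$ large. Finally let $N\to\infty$, with $k=\lceil N/\kappa\rceil$.

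We write $\Av$ for the average over $k\le j<N$. The constants $C$, and those implicit in $O(\cdot)$, do not depend on $\eps$, $l$, $m$, $j$ or $N$. By Lemma \ref{ent}.II and telescoping,
\begin{equation}\label{avg}
\begin{aligned}
\Av H([X]_{j+m}\mid[X]_j)&=\delta m+o(1),\\
\Av H([X']_{j+m}\mid[X']_j)&=\delta m+o(1).
\end{aligned}
\end{equation}

\emph{Step 1: the fine digits of $X$ are almost independent of $\xi_k$.}
Let $\tau_j=\MI([X]_{j+m};\xi_k\mid[X]_j)$. By the chain rule,
\begin{align*}
\sum_{j=k}^{N-1}\tau_j&\le m\,\MI([X]_{N+m};\xi_k\mid[X]_k)\\
&=m\big(H([X]_{N+m}\mid[X]_k)-H([X]_{N+m}\mid[X]_k,\xi_k)\big).
\end{align*}
The first entropy is $\delta(N-k)+o(N)$. Since $H([X]_k\mid\xi_k)\le C$, Lemma \ref{ent}.I shows that the second is at least $\delta(N-k)-o(N)$. Hence $\Av\tau_j=o(1)$, and so $\Av\sqrt{\tau_j}=o(1)$.

\emph{Step 2: $X'$ is locally a convolution.}
Put $\bar a=2^{-m}\lceil2^ma_k\rceil$. For $k\le j<N$ define
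\[
Z_j=\frac{a_k[X]_j+b_k}{\bar a},\qquad V_j=(\bar a,[X]_j,[Z_j]_j).
\]
Both are functions of $(\xi_k,[X]_j)$. For large $N$ we have $k\gamma/\beta\ge N+m$, so \eqref{freeze} gives
\begin{equation}\label{sum}
X'/\bar a=Z_j+(X-[X]_j)+O(2^{-j-m}).
\end{equation}
In particular, each of $V_j$ and $(\bar a,[X]_j,[X']_j)$ determines the other up to $O(1)$ choices.

Let $\nu_j$ be the law of $2^j(X-[X]_j)$ conditioned on $[X]_j$ \emph{alone}. Let $\theta_j$ be the law of $2^j(Z_j-[Z_j]_j)$ conditioned on $V_j$. These are random measures on $[0,1)$, determined by $V_j$. Consider
\[
S=\big([Z_j]_{j+m}-[Z_j]_j\big)+\big([X]_{j+m}-[X]_j\big),
\]
which takes at most $2^{m+1}$ values. By \eqref{sum},
\[
H(S\mid V_j)\le H([X']_{j+m}\mid V_j)+C\le H([X']_{j+m}\mid[X']_j)+C .
\]

The pair $(S,V_j)$ is a function of $(\xi_k,[X]_{j+m})$. Replace the law of the latter by the law that makes $\xi_k$ and $[X]_{j+m}$ conditionally independent given $[X]_j$. By (E2) in the Appendix, this changes it by at most $\sqrt{\tau_j}$ in total variation, and the law of $V_j$ does not change. Under the new law, the two summands of $2^jS$ are independent given $V_j$, and their laws are the discretizations of $\theta_j$ and $\nu_j$ at scale $2^{-m}$. So the new value of $H(S\mid V_j)$ is $\EE H_m(\nu_j*\theta_j)+O(1)$. By (E3),
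\[
\EE H_m(\nu_j*\theta_j)\le H([X']_{j+m}\mid[X']_j)+(m+1)\sqrt{\tau_j}+C .
\]
Since $\EE H_m(\nu_j)=H([X]_{j+m}\mid[X]_j)$, Step 1 and \eqref{avg} give
\begin{equation}\label{nogrowth}
\Av\EE\big(H_m(\nu_j*\theta_j)-H_m(\nu_j)\big)\le C+o(1).
\end{equation}

\emph{Step 3: the inverse theorem.}
In the notation of the Appendix, $e_{i,l}(\nu_j)=\EE(\iota_{j+i,l}\mid[X]_j)$. By Jensen's inequality and the choice of $l$, for large $N$,
\[
\frac2{1-\delta}\Av\EE\sum_{i=1}^m|e_{i,l}(\nu_j)-\delta|\le\eps m .
\]
Apply Lemma \ref{inverse} to $(\nu_j,\theta_j)$ and average. By \eqref{nogrowth}, if $m$ and then $N$ are large,
\begin{equation}\label{small}
\Av\EE H_m(\theta_j)\le5\eps m+C/\eta\le6\eps m .
\end{equation}

\emph{Step 4: summing over the scales.}
Let $\Phi(j)=H(\bar a,[X]_j,[X']_j)$. By \eqref{sum}, the variables $V_j$, $[X]_{j+m}$ and $[Z_j]_{j+m}$ determine $[X']_{j+m}$ up to $O(1)$ choices. Therefore
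\[
\Phi(j+m)-\Phi(j)\le H([X]_{j+m}\mid[X]_j)+\EE H_m(\theta_j)+C .
\]
By \eqref{avg} and \eqref{small}, the average of the right side is at most $(\delta+7\eps)m$ when $m$ and $N$ are large. Telescoping,
\[
\Phi(N)-\Phi(k)\le(\delta+7\eps)(N-k)+O(m).
\]
Removing $\bar a$ changes $\Phi$ by $O(m)$. So $L=\limsup_N\frac1NH([X]_N,[X']_N)$, which is at most $2$, satisfies
\[
L\le L/\kappa+(\delta+7\eps)(1-1/\kappa).
\]
Thus $L\le\delta+7\eps$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Recovering the slope}

\begin{proposition}\label{slope}
We have $\displaystyle\liminf_{n\to\infty}\frac1nH([a]_n)\le\frac{\beta\delta}{\gamma}<1$.
\end{proposition}

\begin{proof}
For large $k$ put
\[
N=\lfloor k\gamma/\beta\rfloor,\qquad n=N-k,\qquad k_1=\lceil n\beta/\gamma\rceil\le k,\qquad A=[a_k]_n .
\]
Then $H(A)=H([a]_n)+O(1)$ and $H(A\mid\xi_{k_1})\le C$. Choose $x$ and $\tilde x$, each with law $\PP$, in the same cell of $\cP_k$ and conditionally independent given that cell. A tilde denotes evaluation at $\tilde x$.

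We first show that $X$ and $\tilde X$ are rarely very close. Fix a small $\eps>0$. Apply Lemma \ref{mass}, with $\eps'$ in place of $\eps$ and $k+\lfloor\eps N\rfloor$ in place of $N$. Treating the cases $\tilde x\notin E$ and $\tilde x\in E$ separately, we get
\[
\operatorname{Prob}\{|X-\tilde X|\le2^{-k-\eps N}\}\le C\eps'+C2^{-\delta\eps N+\eps'N}.
\]
Since $\delta>0$ and $\eps'$ is arbitrary, this probability tends to zero.

By \eqref{freeze},
\[
X'-\tilde X'=a_k(X-\tilde X)+O(2^{-N}).
\]
If $|X-\tilde X|>2^{-k-\eps N}$, the four numbers $[X]_N$, $[\tilde X]_N$, $[X']_N$, $[\tilde X']_N$ therefore determine $a_k$ with error $O(2^{-n+\eps N})$. They leave $O(2^{\eps N})$ choices for $A$, which takes $O(2^n)$ values in all. As $\eps$ is arbitrary, the entropy of $A$ given these four numbers is $o(N)$. By Proposition \ref{rigid}, applied at $x$ and at $\tilde x$,
\[
H(A\mid[X]_N,[\tilde X]_N)=o(N).
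\]
Since $|X-\tilde X|\le C2^{-k}$, Lemma \ref{ent}.II now gives
\begin{align*}
H(A,[X]_N,[\tilde X]_N)&\le H([X]_N)+H([\tilde X]_N\mid[\tilde X]_k)+o(N)\\
&=\delta k+2\delta n+o(N).
\end{align*}

For a lower bound we use the chain rule, the bounds $H(A\mid\xi_{k_1})\le C$ and $H([X]_k\mid\xi_k)\le C$, conditional independence, and Lemma \ref{ent}.I:
\begin{align*}
H(A,[X]_N,[\tilde X]_N)&=H(A)+H([X]_k\mid A)+H([X]_N,[\tilde X]_N\mid A,[X]_k)\\
&\ge H(A)+H([X]_k\mid\xi_{k_1})+2H([X]_N\mid\xi_k)-C\\
&\ge H(A)+\delta(k-k_1)+2\delta n-o(N).
\end{align*}
Comparing the two bounds, $H(A)\le\delta k_1+o(N)$. Since $N=O(n)$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}.C]
Suppose that a function $f$ does not have singular distribution. Let $\PP$ be normalized Lebesgue measure on $f^{-1}(B)$, where $B$ is a Borel set on which the distribution of $f$ is absolutely continuous, with positive mass and bounded density. Then $\PP$ and $f_*\PP$ have bounded densities, so $H([f]_n)\ge n-C$.

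For $f=a$ this contradicts Proposition \ref{slope}. So $a$, and with it $\rho_{u'}/\rho_u$, has singular distribution. If $\rho_u=\rho_{u'}$, take $f=X'-X$. Then $H([f]_n)\le H([X]_n,[X']_n)+C$, which contradicts Proposition \ref{rigid} because $\delta<1$.
\end{proof}

\section{The dichotomies: Theorems \ref{A} and \ref{B}}

A non-constant absolutely continuous function $f$ never has singular distribution. Indeed, for a null set $B$ the area formula gives $\int_{f^{-1}(B)}|Df|\,dx=0$, while $Df\ne0$ on a set of positive measure.

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
If $\alpha\in C^\gamma$, its graph has dimension at most $2-\gamma<2-\beta$. So I and II exclude each other. Suppose that $\alpha\notin C^\gamma$. By \eqref{osc} and Theorem \ref{D}.B, it is enough to prove that $\delta=1$. Assume that $\delta<1$.

Suppose first that $\rho_u$ depends on $u\in\Sigma_\infty$. By Lemma \ref{nonint}, this is always the case in Theorem \ref{A}. The pairs with $\rho_u\ne\rho_{u'}$ form a non-empty open set, which has positive $Q\times Q$-measure. For these pairs $\rho_{u'}/\rho_u$ is not constant, because both densities have integral one. By Lemma \ref{ac}, it is almost surely absolutely continuous. This contradicts Theorem \ref{D}.C.

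Suppose now that $\rho_u=\rho$ for all $u\in\Sigma_\infty$, so that we are in the setting of Theorem \ref{B}. By Lemma \ref{nonint}, the pairs with $X_u\ne X_{u'}$ form a non-empty open set. For these pairs $X_{u'}-X_u=\rho^\beta(\Gamma_{u'}-\Gamma_u)$ is not constant, because it vanishes at $0$. By Lemma \ref{ac}, it is almost surely absolutely continuous. This again contradicts Theorem \ref{D}.C.
\end{proof}

\section{Singular data: Proof of Theorem \ref{C}}

\subsection{A staircase with small support}

Choose a rational number $s=r/M\in(\gamma,1)$ close to $\gamma$. Choose a set $\cA$ of $2^r$ binary words of length $M$, all beginning with $1$. Let $S\colon[0,1]\to[0,1]$ be the distribution function of a random number whose binary expansion is a concatenation of independent, uniformly chosen words of $\cA$. Then $S$ is non-decreasing and $s$-H\"older. It is constant on each dyadic interval coded by finitely many words of $\cA$ followed by a word of length $M$ outside $\cA$.

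Given a large integer $R>M$, define $\phi\colon\mathbb S^1\to[0,1]$ by
\[
\phi\big(2^{-R-2}(2+z)\big)=S(z),\qquad\phi\big(2^{-R-2}(3+z)\big)=1-S(z)\qquad(0\le z\le1),
\]
and $\phi=0$ elsewhere. This function is $s$-H\"older and has bounded variation. It equals $1$ at $x_*=3\cdot2^{-R-2}$.

Let $x_1x_2\cdots$ be the binary digits of $x\in[0,1)$. Call $j\ge0$ a \emph{start} if $x_{j+1}\cdots x_{j+R+1}=0^R1$. The \emph{run} of a start consists of:
\begin{itemize}
\item these $R+1$ positions and the next one;
\item the maximal string of consecutive words of $\cA$ that follows;
\item one more block of $M$ positions, if that string is finite.
\end{itemize}
If $j$ is not a start, then $\phi(2^jx)=0$. If it is, then $\phi(2^jx)$ is determined by the digits in its run.

A position is \emph{visible} if it lies in some run. Let $c_n(x)$ be the word $x_1\cdots x_n$ with the invisible digits replaced by a blank. It is determined by $x_1\cdots x_{n+R+1}$. Let $t_n(x)$ be the number of visible positions up to $n$.

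If $c_n(x)=c_n(x')$, then
\begin{equation}\label{vis}
|\phi(2^jx)-\phi(2^jx')|\le C2^{-s(n-j)}\qquad(0\le j\le n).
\end{equation}
To see this, we may assume that $j$ is a start for $x$. If its run ends by position $n$, the two values are equal. Otherwise $x$ and $x'$ have the same digits in positions $j+1,\dots,n$, and we use the H\"older continuity of $\phi$.

Next we count the words $c_n(x)$. Distinct starts are more than $R$ apart. A string of words of $\cA$ never contains $M$ consecutive zeros, so the strings that belong to different runs are disjoint. The word $c_n(x)$ is determined by the following data:
\begin{itemize}
\item the starts smaller than $n$, of which there are at most $1+n/R$;
\item for each of them, the number of words of its string that lie in $[1,n]$, the digit before the string, and the $M$ digits after these words;
\item these words of $\cA$ themselves, of which there are at most $t_n(x)/M$.
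\end{itemize}
For the first two items there are at most $C2^{\eta n}$ choices, where $\eta=\eta(R)>0$ tends to $0$ as $R\to\infty$ with $M$ fixed. Hence
\begin{equation}\label{count}
\#\{c_n(x)\colon t_n(x)\le t\}\le C2^{\eta n+st}.
\end{equation}

The covering below uses two scales, as for self-affine carpets \cite{Mc}.

\begin{lemma}\label{cover}
Let $0<\beta'<s$. Suppose that a function $A\colon[0,1)\to\mathbb R$ satisfies $|A(x)-A(x')|\le C2^{-\beta'n}$ whenever $c_n(x)=c_n(x')$. Then the graph of $A$ has Hausdorff dimension at most $2-\beta'/s+3\eta/\beta'$.
\end{lemma}

\begin{proof}
Let $n(k)=\lceil k/\beta'\rceil$. For $\theta\in\eta\mathbb Z\cap[0,1]$ put
\[
L_{\theta,k}=\{x\colon t_k(x)\ge(\theta-\eta)k,\quad t_{n(k)}(x)\le(\theta+\eta)n(k)\}.
\]
If $\theta\le\limsup_nt_n(x)/n<\theta+\eta$, then $x\in L_{\theta,k}$ for infinitely many $k$. So it suffices to cover the graph over each $L_{\theta,k}$ by $C2^{k(2-\beta'/s+3\eta/\beta')}$ squares of side $2^{-k}$.

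Suppose that $\theta\le\beta'/s$. The word $c_{n(k)}(x)$ and the invisible digits up to $k$ determine $(x,A(x))$ with error $O(2^{-k})$. By \eqref{count}, we need at most $C2^{ke}$ squares, where
\[
e=\frac{\eta+s(\theta+\eta)}{\beta'}+1-\theta+\eta\le1+\theta\Big(\frac s{\beta'}-1\Big)+\frac{3\eta}{\beta'}\le2-\frac{\beta'}s+\frac{3\eta}{\beta'} .
\]

Suppose that $\theta>\beta'/s$. By \eqref{count}, the number of words $x_1\cdots x_k$ with $x\in L_{\theta,k}$ is at most
\[
\sum_{t\ge(\theta-\eta)k}C2^{\eta k+st+k-t}\le C2^{k(1-(1-s)\theta+2\eta)}.
\]
On each of the corresponding dyadic intervals, $A$ oscillates by $O(2^{-\beta'k})$. So we need at most $C2^{ke}$ squares, where now
\[
e=2-\beta'-(1-s)\theta+2\eta\le2-\beta'/s+2\eta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\begin{proof}[Proof of item A]
Take $v=-2^\beta\phi$, so that $\alpha(x)=\sum_{j\ge0}2^{-\beta j}\phi(2^jx)$. We have $\alpha(0)=0$ and $\alpha(2^{-n}x_*)\ge2^{-\beta n}$, so $v\in\Omega_\beta$. If $c_n(x)=c_n(x')$, then \eqref{vis} and $s>\beta$ give
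\[
|\alpha(x)-\alpha(x')|\le C\sum_{j\le n}2^{-\beta j-s(n-j)}+C2^{-\beta n}\le C2^{-\beta n}.
\]
Apply Lemma \ref{cover} with $\beta'=\beta$, taking $s$ close to $\gamma$ and then $R$ large.
\end{proof}

\begin{proof}[Proof of item B]
Let $\tau>0$ be small. The dual of the operator $f\mapsto\sum_{2y=x}2^{-\tau\phi(y)}f(y)$ has a probability eigenmeasure $\mu$, with an eigenvalue $\lambda>0$; see \cite[Theorem 1.7]{Bo}. This means that
\[
\mu(2J)=\int_Jg\,d\mu,\qquad g=\lambda2^{\tau\phi},
\]
for every Borel set $J$ on which the doubling map is injective. In particular $\int g\,d\mu=2$. Hence $2^{1-\tau}\le\lambda\le2$ and $2^{1-\tau}\le g\le2^{1+\tau}$.

A dyadic interval of length $2^{-n}$ therefore has mass between $2^{-(1+\tau)n}$ and $2^{-(1-\tau)n}$. So $\Psi(x)=\mu([0,x])$ is a homeomorphism of the circle. It is H\"older with exponent $1-\tau$, and its inverse is H\"older with exponent $1/(1+\tau)$.

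Define $F(\Psi(x))=\Psi(2x)$. Then $DF=g\circ\Psi^{-1}$, which has bounded variation and belongs to $C^\gamma$ if $s/(1+\tau)\ge\gamma$. Since $\mu$ has full support, $DF(0)=\lambda<2$. So $F$ is not linearizable.

For $v\equiv1$ we have
\[
A(x):=-\alpha(\Psi(x))=\sum_{j\ge1}\lambda^{-\beta j}\,2^{-\beta\tau\sum_{i<j}\phi(2^ix)} .
\]
Each term is largest at $x=0$. Keeping only the term $j=n+1$,
\[
A(0)-A(2^{-n}x_*)\ge(1-2^{-\beta\tau})\lambda^{-\beta(n+1)} .
\]
Also $\Psi(2^{-n}x_*)\le\lambda^{-n}$, because $DF\ge\lambda$. Thus $v\in\Omega_\beta$.

Let $\beta'=(1-\tau)\beta$, so that $\lambda^{-\beta}\le2^{-\beta'}$. If $c_n(x)=c_n(x')$ and $j\le n$, then by \eqref{vis} the $j$-th terms of $A(x)$ and $A(x')$ differ by at most $C2^{-\beta'j-s(n-j)}$. Summing, $A$ satisfies the hypothesis of Lemma \ref{cover}. The graph of $\alpha$ is the image of the graph of $A$ under the $(1-\tau)$-H\"older map $(x,y)\mapsto(\Psi(x),-y)$. So its dimension is at most
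\[
\frac{2-\beta'/s+3\eta/\beta'}{1-\tau}.
\]
Take $s$ close to $\gamma$, then $R$ large, and then $\tau$ small.
\end{proof}

\section{Appendix}

\subsection{Shannon entropy}

For random variables with finitely many values, $H(U\mid V)$ is the conditional entropy and
\[
\MI(U;W\mid V)=H(U\mid V)-H(U\mid V,W)
\]
is the conditional mutual information. Besides the chain rule and concavity, we use three standard facts.
\begin{itemize}
\item[(E1)] If $V$ determines $U$ up to $K$ choices, then $H(U\mid V)\le\log K$.
\item[(E2)] Consider the law that has the same marginals on $(U,V)$ and on $(V,W)$, and under which $U$ and $W$ are conditionally independent given $V$. Its total variation distance from the law of $(U,V,W)$ is at most $\sqrt{\MI(U;W\mid V)}$. This is Pinsker's inequality.
\item[(E3)] Suppose that $S$ and $S'$ take values in a set with $K$ elements, and that the laws of $(S,V)$ and $(S',V)$ are at total variation distance $t$. Then $|H(S\mid V)-H(S'\mid V)|\le t\log K+1$. This follows from Fano's inequality, after coupling $S$ and $S'$ given $V$.
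\end{itemize}

\subsection{The inverse theorem}

For a compactly supported probability measure $\nu$ on $\mathbb R$, let $H_m(\nu)$ be its entropy with respect to the dyadic intervals of length $2^{-m}$. By concavity, $H_m(\nu*\theta)\ge H_m(\nu)-C_2$ for an absolute constant $C_2>0$. Put
\[
e_{i,l}(\nu)=\frac{H_{i+l}(\nu)-H_i(\nu)}l\in[0,1].
\]
This is the mean normalized entropy, at $l$ further scales, of the dyadic components of $\nu$ of generation $i$. Averaging the conclusion of \cite[Theorem 2.7]{Ho} over the components gives the following statement.

\begin{theorem}[Hochman \cite{Ho}]\label{hoch}
For every $\eps>0$ and $l\ge1$ there is $\eta>0$ such that the following holds for all large $m$. Let $\nu$ and $\theta$ be probability measures on $[0,1)$ with $H_m(\nu*\theta)<H_m(\nu)+\eta m$. Then there are $\mathcal I,\mathcal J\subset\{1,\dots,m\}$ with $\#(\mathcal I\cup\mathcal J)>(1-\eps)m$ such that
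\[
e_{i,l}(\nu)\ge1-2\eps\quad(i\in\mathcal I),\qquad e_{i,l}(\theta)\le2\eps\quad(i\in\mathcal J).
\]
\end{theorem}

\begin{lemma}\label{inverse}
Let $\delta<1$, $0<\eps<(1-\delta)/4$ and $l\ge1$. There is $\eta>0$ such that, for all large $m$ and all probability measures $\nu$ and $\theta$ on $[0,1)$,
\[
H_m(\theta)\le\frac2{1-\delta}\sum_{i=1}^m|e_{i,l}(\nu)-\delta|+4\eps m+\frac{H_m(\nu*\theta)-H_m(\nu)+C_2}\eta .
\]
\end{lemma}

\begin{proof}
Take $\eta$ from Theorem \ref{hoch}. All three terms on the right are non-negative. If $H_m(\nu*\theta)\ge H_m(\nu)+\eta m$, the last one is at least $m\ge H_m(\theta)$.

Otherwise Theorem \ref{hoch} applies. By telescoping, $H_m(\theta)\le l+\sum_{i=1}^me_{i,l}(\theta)$. For $i\in\mathcal I$ we have $e_{i,l}(\nu)-\delta\ge(1-\delta)/2$, so
\[
e_{i,l}(\theta)\le1\le\frac2{1-\delta}|e_{i,l}(\nu)-\delta| .
\]
The indices in $\mathcal J$ contribute at most $2\eps m$, and the remaining ones at most $\eps m$. Finally $l\le\eps m$ for large $m$.
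\end{proof}

\end{document}
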